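\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\Ber}{\mathrm{Ber}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Noise sensitivity of eigenvectors:\\ A short proof without eigenvalue spacings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu and Kunisky (2026) showed that every eigenvector of a generalized Wigner matrix
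decorrelates once enough randomly chosen blocks of entries are resampled, and obtained
parallel results for two Ornstein-Uhlenbeck dynamics. Their analysis of resampling
differentiates an individual eigenvalue, which requires control of eigenvalue spacings
along paths of matrices. We give one short proof of all three results that uses neither
spacings nor paths. It has two steps: (1) Bessel's inequality bounds the noise stability
of an approximate gradient of any bounded function, and (2) the projection onto an
eigenvector is dominated by the gradient of a smoothed eigenvalue counting function.
The proof also allows entries without a density, and blocks of size $n^{\delta}$ for
any $\delta<1/9$, for all generalized Wigner matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

A function of many independent variables that fluctuates unusually little tends to have
a gradient that is very sensitive to noise. This principle, that
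\emph{superconcentration} implies \emph{chaos}, is due to Chatterjee \cite{Cha14}.
Random matrices give a natural example. Let $\lambda_1(X)\ge\dots\ge\lambda_n(X)$ be the
eigenvalues of a symmetric matrix, with orthonormal eigenvectors $v_1(X),\dots,v_n(X)$.
The gradient of a simple eigenvalue $\lambda_\alpha$ is $v_\alpha v_\alpha^\top$, so the
rigidity of eigenvalues should force eigenvectors to be unstable.

Chatterjee confirmed this for the top eigenvector of the Gaussian unitary ensemble under
an Ornstein-Uhlenbeck (OU) process run for time $t\gg n^{-1/3}$. Bordenave, Lugosi, and
Zhivotovskiy \cite{BLZ20} treated the top eigenvector of a Wigner matrix with
$k\gg n^{5/3}$ random entries resampled (see \cite{BoL22} for sparse matrices). For
$v_\alpha$ they predicted the threshold $n^{5/3+o(1)}\hat\alpha^{-2/3}$, where
\[ \hat\alpha:=\min\{\alpha,n+1-\alpha\}. \]
Zhu and Kunisky \cite{ZK26} proved decorrelation above this threshold for every $\alpha$,
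also allowing unequal variances and resampling in blocks.

\paragraph{Overview of main results}
We reprove the three theorems of \cite{ZK26}. All of them will follow from one statement,
Theorem~\ref{thm:main}, in which blocks are resampled independently of each other.

\paragraph{Overview of proof techniques}
Much of the work in \cite{ZK26} arises because $\lambda_\alpha$ is singular where
eigenvalues collide. But to bound an overlap from above, we do not need a function whose
gradient \emph{equals} $v_\alpha v_\alpha^\top$. It is enough that the gradient
\emph{dominates} a multiple of $v_\alpha v_\alpha^\top$ in the positive semidefinite
order, and such a function can be smooth everywhere.

\subsection{Main results}

We identify a symmetric matrix with its entries $X_e$ at the positions
$e\in I:=\{(i,j):1\le i\le j\le n\}$.

\begin{definition}[Generalized Wigner matrix]\label{def:wigner}
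A random real symmetric matrix $X$ is a \emph{generalized Wigner matrix} with parameters
$c_1,c_2,K>0$ if the entries $(X_e)_{e\in I}$ are independent and centered,
$\|X_e\|_{\psi_2}\le K$, and the variances $\sigma_{ij}^2:=\EE X_{ij}^2$ lie in
$[c_1,c_2]$ and satisfy $\sum_{j=1}^n\sigma_{ij}^2=n$ for each $i$.
\end{definition}

This is the class of \cite{ZK26}, except that we do not ask the entries to have densities.
Eigenvalues may therefore repeat, and we fix any measurable choice of orthonormal
eigenvectors. The parameters $c_1,c_2,K$ and the exponent $\delta$ below are fixed, while
everything else, including $\alpha$, may depend on $n$. All thresholds are expressed
through
\[
p_*:=\frac{F(n,\alpha)}{\hat\alpha^{2/3}n^{1/3}},\qquad
F(n,\alpha):=\begin{cases}1&\text{if }\hat\alpha=1,\\
(\log n)^{A_2\log\log n}&\text{if }\hat\alpha\ge2.\end{cases}
\]
As in \cite{ZK26}, $A_2$ is a non-explicit constant that depends only on $(c_1,c_2,K)$
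and comes from eigenvalue rigidity. We take $A_2=6A_0$, with $A_0$ from
Theorem~\ref{thm:EYY}. Note that $p_*\to0$.

\subsubsection{Ornstein-Uhlenbeck dynamics}

Let $G(t)$ be the symmetric matrix whose entries $(G(t)_e)_{e\in I}$ are independent
centered Gaussian processes with
$\EE[G(s)_{ij}G(t)_{ij}]=(1+\One\{i=j\})e^{-|s-t|}$. This is the stationary OU process
of the Gaussian orthogonal ensemble (GOE).

\begin{theorem}\label{thm:OU}
If $(1-e^{-t})/p_*\to\infty$, then
$\EE\langle v_\alpha(G(0)),v_\alpha(G(t))\rangle^2=o(1)$.
\end{theorem}

This is \cite[Theorem 1.7]{ZK26}.

\subsubsection{Poisson-driven block dynamics}

\begin{definition}[Admissible partition]
A partition $\sB$ of $I$ is \emph{admissible with size parameter $\nu$} if each of its
blocks has exactly $\nu/2$ positions.
\end{definition}

This agrees with the definition in \cite{ZK26} once $(i,j)$ is identified with $(j,i)$.
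Given $\eta,\tau>0$, let $(N_B(t))_{B\in\sB}$ be Poisson processes of rate $\eta$,
independent of each other and of $G$. Set
\[ \widetilde G(t)_e:=G(\tau N_B(t))_e\qquad\text{for }e\in B\in\sB . \]

\begin{theorem}\label{thm:PDBOU}
Let $0<\delta<1/9$, and let $\sB$ be admissible with $\nu=O(n^\delta/(1\wedge\tau))$.
If $\eta t(1\wedge\tau)/p_*\to\infty$, then
$\EE\langle v_\alpha(\widetilde G(0)),v_\alpha(\widetilde G(t))\rangle^2=o(1)$.
\end{theorem}

This contains \cite[Theorem 1.12]{ZK26}, which assumes $\delta<1/12$, has
$(1\wedge\tau)^2$ in place of $1\wedge\tau$ in the condition on $t$, and also bounds $t$
from above.

\subsubsection{Block resampling}

Let $X'$ be an independent copy of $X$. For $S\subseteq I$, let $X^S$ be the symmetric
matrix that agrees with $X'$ on $S$ and with $X$ on $I\setminus S$. Random sets of
positions are always independent of $(X,X')$.

\begin{theorem}\label{thm:block}
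Let $0<\delta<1/9$, let $X$ be a generalized Wigner matrix, and let $\sB$ be admissible
with $\nu=O(n^\delta)$. Let $A$ be the union of $k$ distinct blocks chosen uniformly at
random. If
\[ k\nu\cdot\frac{\hat\alpha^{2/3}n^{-5/3}}{F(n,\alpha)}\to\infty, \]
then $\EE\langle v_\alpha(X),v_\alpha(X^A)\rangle^2=o(1)$.
\end{theorem}

This contains the main result \cite[Theorem 1.15]{ZK26}, where $\delta<1/12$ for equal
variances and $\delta$ is an unspecified constant below $1/12$ in general.

The statement that we prove directly is the following variant. For any partition $\sB$
of $I$ and $p\in(0,1]$, write $A\sim\Ber(\sB,p)$ if $A$ is a union of blocks, each
included independently with probability $p$.

\begin{theorem}\label{thm:main}
Let $0<\delta<1/9$, let $X$ be a generalized Wigner matrix, and let $\sB$ be a partition
of $I$ whose largest block has size $O(n^\delta)$. If $A\sim\Ber(\sB,p)$ and
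$p/p_*\to\infty$, then $\EE\langle v_\alpha(X),v_\alpha(X^A)\rangle^2=o(1)$.
\end{theorem}

\subsection{Proof techniques}

Choose a deterministic window, of width about $w$, that is likely to contain
$\lambda_\alpha$ and at most $L$ eigenvalues in all. Count the eigenvalues above the
window using a smooth step function, then center and truncate the count. The result is
a function $f=O(L)$ whose gradient $Q$ is always positive semidefinite and usually
satisfies $Q\succeq w^{-1}v_\alpha v_\alpha^\top$. Bessel's inequality gives
$\EE\Tr[Q(X)Q(X^A)]=O(L^2/p)$, up to a Taylor remainder. So the overlap is small once
$p\gg w^2L^2$, and this is the condition $p\gg p_*$.

From random matrix theory we need only facts about a single matrix: the local
semicircle law and rigidity \cite{EYY12}, and, for $\hat\alpha=1$ only, the tightness
that follows from edge universality \cite{BEY14}. The latter serves just to remove the
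logarithmic factor from $F$. It replaces the bound $\Var(\lambda_1)=O(n^{-1/3})$ used in
\cite{ZK26}, which \cite[Lemma 4]{BLZ20} derives from edge universality for Wigner
matrices.

\paragraph{Comparison with previous techniques}
The closest work is \cite{ZK26}, which builds on \cite[Chapter 7]{Cha14} and
\cite{BLZ20}. Its proof develops a variance identity for each process. It then shows
that, along the segment from $X$ to $X^B$, the spectrum stays simple, the eigenvectors
stay delocalized, and the spacings stay large, the last using the level repulsion bounds
of \cite{BeL22,NTV17}. Finally it decouples products of finite differences. Spacing
bounds and decoupling also appear in \cite{BLZ20}. None of these steps is needed here.

Our tools have well-known antecedents. Lemma~\ref{lem:bessel} is a version of
Chatterjee's principle, with the same role as \cite[Theorem 7.7]{Cha14}. Its proof
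adapts a standard device from Boolean analysis, the study of first-level Fourier
coefficients after a random restriction (see \cite{EKLM22}, for instance). Cutoffs of
smoothed counting functions are familiar from \cite{EYY12,KY13}, and bounding overlaps
by traces of positive functions of two matrices is familiar from resolvent methods such
as \cite{CEHK24}. The identity \eqref{eq:klein}, which lets us avoid paths, comes from
the usual proof of Klein's inequality \cite{Car10}.

\begin{remark}
Like \cite{ZK26}, we prove only decorrelation above the threshold. We do not address
stability below it, or the question in \cite{ZK26} about resampling an arbitrary
deterministic set of entries.
\end{remark}

\subsection{Organization}

Section~\ref{sec:prelim} states the results that we quote. Sections~\ref{sec:bessel}
and~\ref{sec:count} carry out the two steps of the argument, and Section~\ref{sec:main}
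combines them to prove Theorem~\ref{thm:main}. Section~\ref{sec:dynamics} deduces the
other three theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The letter $C$ denotes constants that depend only on $(c_1,c_2,K)$, and $n$ is always
sufficiently large in terms of these parameters. Scalar functions act on symmetric
matrices through the spectral theorem, and $\preceq$ is the positive semidefinite order.
We write $\|\Delta\|_{\ell^1}:=\sum_{i,j=1}^n|\Delta_{ij}|$ for a matrix $\Delta$, and
$\|u\|_2^2:=\EE u(X)^2$ for a function $u$.

\subsection{Resampling operators}

For $S\subseteq I$, let $P_Su(X):=\EE[u(X^S)\mid X]$. This is the conditional expectation
given the entries outside $S$. It is thus an orthogonal projection, and
$P_SP_{S'}=P_{S\cup S'}$. Consequently,
\begin{equation}\label{eq:proj}
\EE[u(X)u(X^S)]=\|P_Su\|_2^2\quad\text{is non-negative and non-increasing in }S.
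\end{equation}
The expected overlap is also non-increasing in $S$, because
\begin{equation}\label{eq:overlap}
\langle v_\alpha(X),v_\alpha(Y)\rangle^2=\sum_{i,j=1}^nu_{ij}(X)u_{ij}(Y),
\qquad u_{ij}:=(v_\alpha)_i(v_\alpha)_j .
\end{equation}

\subsection{Local law and eigenvalue locations}

Let $\varrho(x):=\frac1{2\pi}\sqrt{(4-x^2)_+}$, and define $\gamma_\beta\in[-2,2]$ by
$n\int_{\gamma_\beta}^2\varrho=\beta-1$. In both theorems below, $X$ is a generalized
Wigner matrix.

\begin{theorem}[{\cite[Theorems 2.1(ii) and 2.2]{EYY12}}]\label{thm:EYY}
There is $A_0=A_0(c_1,c_2,K)>1$ such that, with
$\varphi:=(\log n)^{A_0\log\log n}=n^{o(1)}$, the following hold with probability at
least $1-n^{-8}$:
\begin{enumerate}
\item[(a)] $|((X-x-\mathrm{i}y)^{-1})_{jj}|\le2n^{-1/2}$ for $y=\varphi^{11}n^{-1/2}$,
all $j$, and all $|x|\le5\sqrt n$;
\item[(b)] $|\lambda_\beta(X)-\sqrt n\gamma_\beta|\le\varphi\hat\beta^{-1/3}n^{-1/6}$
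for all $\beta$;
\item[(c)] $\big|\#\{\beta:\lambda_\beta(X)\le x\sqrt n\}
-n\int_{-\infty}^x\varrho\big|\le\varphi$ for all $|x|\le5$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{BEY14,RRV11}]\label{thm:edge}
There are real random variables $\Lambda_1\le\Lambda_2\le\cdots$, tending to infinity
almost surely, such that $n^{1/6}(2\sqrt n-\lambda_\beta(X))$ converges in distribution
to $\Lambda_\beta$ for each fixed $\beta$.
\end{theorem}

For the GOE this is \cite[Theorem 1.1 and Section 3]{RRV11}, and
\cite[Theorem 2.7]{BEY14} transfers it to generalized Wigner matrices. Neither of the
two theorems requires the entries to have densities.

\section{Chaos from Bessel's inequality}\label{sec:bessel}

This section uses only that the $X_e$ are independent and centered, with variances
$\sigma_e^2\in(0,\infty)$. The functions $q_e$ below are arbitrary, but should be thought
of as the partial derivatives of $f$.

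\begin{lemma}\label{lem:bessel}
Let $f$ and $(q_e)_{e\in I}$ be bounded measurable functions, and let $A\sim\Ber(\sB,p)$.
For $B\in\sB$, put
\[ R_B:=f(X^B)-f(X)-\sum_{e\in B}q_e(X)(X'_e-X_e). \]
Then
\[
\sum_{e\in I}\sigma_e^2\,\EE[q_e(X)q_e(X^A)]
\le\frac2p\|f\|_2^2+2\sum_{B\in\sB}\EE R_B^2 .
\]
\end{lemma}

\begin{proof}
Conditionally on $X$, the variables $\xi_e:=X'_e/\sigma_e$ are centered and orthonormal.
For $e\in B\in\sB$, define
\[ g_e(X):=\EE[\xi_ef(X^B)\mid X]. \]
This function does not depend on the entries of $X$ in $B$. We have
$\EE[\xi_eR_B\mid X]=g_e(X)-\sigma_eq_e(X)$, so Bessel's inequality, applied conditionally
on $X$, gives
\begin{equation}\label{eq:bessel1}
\sum_{e\in B}\|g_e-\sigma_eq_e\|_2^2\le\EE R_B^2 .
\end{equation}

If $S$ is a union of blocks and $e\in S$, then $P_Sg_e(X)=\EE[\xi_ef(X^S)\mid X]$.
Bessel's inequality now gives $\sum_{e\in S}\|P_Sg_e\|_2^2\le\|f\|_2^2$. For $e\in B$,
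the number $\|P_Ag_e\|_2^2$ depends only on $A\setminus B$, so it is independent of the
event $\{e\in A\}$. Averaging over $A$, we get
\begin{equation}\label{eq:bessel2}
p\sum_{e\in I}\EE\|P_Ag_e\|_2^2=\EE\sum_{e\in A}\|P_Ag_e\|_2^2\le\|f\|_2^2 .
\end{equation}

Finally, by \eqref{eq:proj} and because $P_A$ is a contraction,
\[
\sigma_e^2\,\EE[q_e(X)q_e(X^A)]=\EE\|P_A(\sigma_eq_e)\|_2^2
\le2\,\EE\|P_Ag_e\|_2^2+2\|g_e-\sigma_eq_e\|_2^2 .
\]
Sum over $e$, and apply \eqref{eq:bessel1} and \eqref{eq:bessel2}.
\end{proof}

\section{A smoothed eigenvalue counting function}\label{sec:count}

Fix $\alpha$. A \emph{window} is a triple $(E,w,L)$ with $|E|\le2\sqrt n$,
$w\ge n^{-1/2}$, and $L\ge1$. To a window we associate the set of symmetric matrices
\[
\sG:=\big\{X:\ |\lambda_\alpha(X)-E|\le w\ \text{ and }\
\#\{\beta:|\lambda_\beta(X)-E|<2w\}\le L\big\},
\]
and the quantities
\[ H(X):=(w+|X-E|)^{-1},\qquad M(X):=\max_jH(X)_{jj}. \]

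\subsection{Construction and Taylor expansion}

Fix once and for all a smooth odd function $\chi$ with
$\One_{[-1,1]}\le\chi'\le\One_{[-2,2]}$. Then $|\chi|\le2$, and $\chi$ is constant on
each side of $(-2,2)$. Let $\psi(s):=4L\,\chi(s/(4L))$, and define
\begin{align*}
T(X)&:=\sum_{\beta=1}^n\Big[\chi\Big(\frac{\lambda_\beta(X)-E}{w}\Big)
-\chi(2)\sgn(\alpha-\beta)\Big],\\
f(X)&:=\psi(T(X)),\qquad
Q(X):=\frac{\psi'(T(X))}{w}\,\chi'\Big(\frac{X-E}{w}\Big).
\end{align*}
Both $f$ and $Q$ are bounded and continuous, and $|f|\le8L$. The next lemma is
deterministic.

\begin{lemma}\label{lem:count}
For all symmetric matrices $X$ and $Y$, with $\Delta:=Y-X$,
\begin{gather}
Q(X)\succeq w^{-1}\One\{X\in\sG\}\,v_\alpha(X)v_\alpha(X)^\top,\label{eq:dom}\\
\big|f(Y)-f(X)-\Tr[Q(X)\Delta]\big|
\le C\|\Delta\|_{\ell^1}^2\big(M(X)^2+M(Y)^2\big).\label{eq:taylor}
\end{gather}
\end{lemma}

\begin{proof}
Write $x_\beta:=(\lambda_\beta(X)-E)/w$ and $y_\kappa:=(\lambda_\kappa(Y)-E)/w$.

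Since $\chi'\ge0$, we always have $Q(X)\succeq0$. Suppose that $X\in\sG$, so that
$|x_\alpha|\le1$. If $|x_\beta|\ge2$, then $x_\beta$ has the sign of $\alpha-\beta$, and
the $\beta$th term of $T(X)$ vanishes. At most $L$ terms remain, so $|T(X)|\le4L$. Hence
$\psi'(T(X))=1=\chi'(x_\alpha)$, which proves \eqref{eq:dom}.

For \eqref{eq:taylor} we begin with a scalar bound. Let $h(x):=1/(1+|x|)$, and note that
$0\le\chi'\le3h$. We claim that
\begin{equation}\label{eq:scalar}
D(x,y):=\chi(y)-\chi(x)-\chi'(x)(y-x)\quad\text{satisfies}\quad
|D(x,y)|\le C(y-x)^2h(x)h(y).
\end{equation}
Put $s:=\max\{|x|,|y|\}$. If $s\le4$, this is Taylor's theorem. If $s>4$ and
$|y-x|\le s/2$, then $x$ and $y$ lie on the same side of $[-2,2]$, so $D(x,y)=0$.
Otherwise $3|y-x|h(x)\ge1$ and $3|y-x|h(y)\ge1$, so
$|D(x,y)|\le4+3h(x)|y-x|\le45(y-x)^2h(x)h(y)$.

Now write $T(Y)=T(X)+b+r$, where $b:=w^{-1}\Tr[\chi'((X-E)/w)\Delta]$. Expanding the
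traces in the eigenbases of $X$ and $Y$ gives
\begin{equation}\label{eq:klein}
r=\sum_{\beta,\kappa}D(x_\beta,y_\kappa)\,\langle v_\beta(X),v_\kappa(Y)\rangle^2 .
\end{equation}
Moreover,
$w(y_\kappa-x_\beta)\langle v_\beta(X),v_\kappa(Y)\rangle
=\langle v_\beta(X),\Delta v_\kappa(Y)\rangle$. So, by \eqref{eq:scalar},
\[
|r|\le C\sum_{\beta,\kappa}\frac{h(x_\beta)}{w}\frac{h(y_\kappa)}{w}
\langle v_\beta(X),\Delta v_\kappa(Y)\rangle^2=C\Tr[H(X)\Delta H(Y)\Delta].
\]
The entries of a positive semidefinite matrix are bounded in absolute value by its
largest diagonal entry. We apply this to $H(X)$, to $H(Y)$, and to
$w^{-1}\chi'((X-E)/w)\preceq3H(X)$, and obtain
\[
|r|\le C\|\Delta\|_{\ell^1}^2M(X)M(Y),\qquad |b|\le3\|\Delta\|_{\ell^1}M(X).
\]
With $T=T(X)$, the left side of \eqref{eq:taylor} equals
$|\psi(T+b+r)-\psi(T)-\psi'(T)b|$. This is at most $|r|+Cb^2$, because $|\psi'|\le1$ and
$|\psi''|\le C$.
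\end{proof}

\subsection{Size of the remainder}

\begin{lemma}\label{lem:M}
For a generalized Wigner matrix $X$ and any window, $\EE M(X)^8\le2\varphi^{96}n^{-4}$.
\end{lemma}

\begin{proof}
Let $\mu_j:=\sum_\beta(v_\beta(X))_j^2\,\delta_{\lambda_\beta(X)}$, a probability measure.
On the event of Theorem~\ref{thm:EYY}, for $x$ and $y$ as in part (a),
\[
\mu_j([x-y,x+y])\le2y\,\mathrm{Im}((X-x-\mathrm{i}y)^{-1})_{jj}\le4\varphi^{11}/n .
\]
Divide $[E-\sqrt n,E+\sqrt n]$ into $2n$ intervals of length $n^{-1/2}$. On the $l$th
interval on either side of $E$, we have $w+|x-E|\ge l\,n^{-1/2}$. Therefore
\[
H(X)_{jj}=\int\frac{d\mu_j(x)}{w+|x-E|}
\le\frac1{\sqrt n}+2\sum_{l=1}^n\frac{4\varphi^{11}}{n}\cdot\frac{\sqrt n}{l}
\le\frac{\varphi^{12}}{\sqrt n}.
\]
The complementary event has probability at most $n^{-8}$, and on it we use
$M(X)\le1/w\le\sqrt n$.
\end{proof}

\section{Sensitivity under independent resampling: Proof of Theorem~\ref{thm:main}}
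\label{sec:main}

\begin{prop}\label{prop:main}
Let $X$ be a generalized Wigner matrix, let every block of $\sB$ have size at most $\nu$,
and let $A\sim\Ber(\sB,p)$. For any window,
\begin{equation}\label{eq:main}
\EE\langle v_\alpha(X),v_\alpha(X^A)\rangle^2
\le2\,\PP(X\notin\sG)+\frac{Cw^2L^2}{p}+Cw^2\nu^3\varphi^{48}.
\end{equation}
\end{prop}

\begin{proof}
The trace of a product of two positive semidefinite matrices is monotone in each factor,
and $X^A$ has the same law as $X$. Hence \eqref{eq:dom} gives
\[
\EE\langle v_\alpha(X),v_\alpha(X^A)\rangle^2
\le2\,\PP(X\notin\sG)+w^2\,\EE\Tr[Q(X)Q(X^A)].
\]
Apply Lemma~\ref{lem:bessel} to $f$ and $q_{(i,j)}:=(1+\One\{i\ne j\})Q_{ij}$. Each term
$\EE[q_e(X)q_e(X^A)]$ is non-negative by \eqref{eq:proj}, so
\[
\EE\Tr[Q(X)Q(X^A)]\le\frac1{c_1}\sum_{e\in I}\sigma_e^2\,\EE[q_e(X)q_e(X^A)]
\le\frac{CL^2}{p}+C\sum_{B\in\sB}\EE R_B^2 .
\]
Here $|R_B|$ is the left side of \eqref{eq:taylor} for $Y=X^B$. Minkowski's inequality and
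sub-Gaussianity give $\EE\|X^B-X\|_{\ell^1}^8\le C|B|^8$. By Cauchy-Schwarz and
Lemma~\ref{lem:M}, which applies to both $X$ and $X^B$,
\[
\EE R_B^2\le C\big(\EE\|X^B-X\|_{\ell^1}^8\big)^{1/2}\big(\EE M(X)^8\big)^{1/2}
\le C|B|^4\varphi^{48}n^{-2}.
\]
It remains to use $\sum_{B\in\sB}|B|^4\le\nu^3n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We only have to choose the window. Both choices below have $w\le\varphi n^{-1/6}$ for
large $n$, so the last term of \eqref{eq:main} is $O(n^{3\delta-1/3}\varphi^{50})=o(1)$.
By passing to subsequences, we may treat the two cases separately.

\emph{Case 1: $\hat\alpha\ge2$.} Take
\[ E=\sqrt n\gamma_\alpha,\qquad w=\varphi\hat\alpha^{-1/3}n^{-1/6},\qquad L=\varphi^2 . \]
Then $w^2L^2/p=p_*/p\to0$. Since $\varrho$ vanishes like a square root at $\pm2$, we have
$2-|\gamma_\alpha|\le C(\hat\alpha/n)^{2/3}$. Also
$w/\sqrt n\le\varphi(\hat\alpha/n)^{2/3}$. Thus
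$\varrho\le C\varphi^{1/2}(\hat\alpha/n)^{1/3}$ within distance $2w/\sqrt n$ of
$\gamma_\alpha$. On the event of Theorem~\ref{thm:EYY}, part (b) gives
$|\lambda_\alpha(X)-E|\le w$, and part (c) bounds the number of eigenvalues in
$(E-2w,E+2w)$ by
\[
2\varphi+4w\sqrt n\cdot C\varphi^{1/2}(\hat\alpha/n)^{1/3}
=2\varphi+4C\varphi^{3/2}\le L .
\]
So $\PP(X\notin\sG)\le n^{-8}$, and all three terms of \eqref{eq:main} tend to zero.

\emph{Case 2: $\hat\alpha=1$.} Replacing $X$ by $-X$ if necessary, assume that $\alpha=1$.
Fix $\epsilon>0$. By Theorem~\ref{thm:edge}, we can choose $a\ge1$ with
$\PP(|\Lambda_1|\ge a)\le\epsilon$, and then an integer $L$ with
$\PP(\Lambda_L\le2a)\le\epsilon$. Take $E=2\sqrt n$ and $w=an^{-1/6}$. If $X\notin\sG$,
then $|\lambda_1(X)-E|\ge w$ or $\lambda_L(X)\ge E-2w$. The portmanteau theorem therefore
gives $\limsup_n\PP(X\notin\sG)\le2\epsilon$. Also $w^2L^2/p=a^2L^2p_*/p\to0$. The limit
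superior of the right side of \eqref{eq:main} is thus at most $4\epsilon$, and $\epsilon$
was arbitrary.
\end{proof}

\section{Sensitivity under the remaining dynamics}\label{sec:dynamics}

Each of the other three theorems follows by comparison with independent resampling.

\subsection{A fixed number of blocks: Proof of Theorem~\ref{thm:block}}

\begin{proof}
There are $m=n(n+1)/\nu$ blocks. Let $\omega_j$ be the expected squared overlap when $j$
distinct, uniformly random blocks are resampled. By \eqref{eq:proj} and
\eqref{eq:overlap}, $\omega_j$ is non-increasing in $j$. Put $p:=k/(2m)\ge k\nu/(4n^2)$,
so that $p/p_*\to\infty$. Let $N$ be the number of blocks in a sample of $\Ber(\sB,p)$.
Given $N$, these blocks are uniformly random, so $\EE\omega_N=o(1)$ by
Theorem~\ref{thm:main}. Markov's inequality gives $\PP(N\le k)\ge1/2$, and hence
$\omega_k\le2\,\EE\omega_N=o(1)$.
\end{proof}

\subsection{Gaussian dynamics: Proofs of Theorems~\ref{thm:OU} and~\ref{thm:PDBOU}}

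The matrix $\sqrt{n/(n+1)}\,G(0)$ satisfies Definition~\ref{def:wigner}, so
Theorem~\ref{thm:main} applies to the GOE. Let $s\in[0,\infty]^I$ be a random vector of
times, independent of $G$. Let $G[s]$ have entries $G(s_e)_e$, where $G(\infty)$ is an
independent GOE matrix. Expand the functions $u_{ij}$ of \eqref{eq:overlap} in the
orthonormal Hermite polynomials of the entries, which are indexed by their degrees
$d\in\ZZ_{\ge0}^I$. Running entry $e$ for time $s_e$ multiplies the $d$th coefficient by
$\exp(-s_ed_e)$, with the convention $\infty\cdot0=0$. Hence
\begin{equation}\label{eq:hermite}
\EE\langle v_\alpha(G(0)),v_\alpha(G[s])\rangle^2=\sum_da_d\,\pi(d),
\qquad \pi(d):=\EE\exp\Big(-\sum_{e\in I}s_ed_e\Big),
\end{equation}
where the weights $a_d:=\sum_{i,j}\widehat{u_{ij}}(d)^2\ge0$ do not depend on $s$.

For a partition $\sC$ of $I$, let $J_\sC(d)$ be the number of its blocks that meet the
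support of $d$. Resampling a set $A\sim\Ber(\sC,1-e^{-\theta})$ means taking $s_e=\infty$
on $A$ and $s_e=0$ elsewhere, which gives $\pi(d)=\exp(-\theta J_\sC(d))$. So, by
Theorem~\ref{thm:main}, the overlap \eqref{eq:hermite} is $o(1)$ whenever
\begin{equation}\label{eq:compare}
\pi(d)\le\exp(-\theta J_\sC(d))\quad\text{for all }d,
\end{equation}
for some $\sC$ with blocks of size $O(n^\delta)$, $\delta<1/9$, and some $\theta$ with
$(1-e^{-\theta})/p_*\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:OU}]
Here $\pi(d)=\exp(-t\sum_ed_e)$. So \eqref{eq:compare} holds with $\theta=t$ and $\sC$ the
partition into single positions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PDBOU}]
Let $\bar\tau:=1\wedge\tau$. Form $\sC$ by cutting each $B\in\sB$ into at most
$\lfloor1/\bar\tau\rfloor$ pieces, each of size at most $2\bar\tau\nu+1=O(n^\delta)$.
Given $d$, let $d_B:=\sum_{e\in B}d_e$, and let $j_B$ be the number of pieces of $B$ that
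meet the support of $d$. Then $j_B\le d_B$ and $\bar\tau j_B\le1$, so
$1-e^{-\tau d_B}\ge1-e^{-\bar\tau j_B}\ge\bar\tau j_B/2$. Since $s_e=\tau N_B(t)$ for
$e\in B$, the Laplace transform of the Poisson distribution gives
\[
\pi(d)=\exp\Big(-\eta t\sum_{B\in\sB}(1-e^{-\tau d_B})\Big)
\le\exp\Big(-\frac{\eta t\bar\tau}{2}J_\sC(d)\Big).
\]
This is \eqref{eq:compare} with $\theta=\eta t\bar\tau/2$. Finally,
$(1-e^{-\theta})/p_*\ge(1\wedge\theta)/(2p_*)\to\infty$, by the hypothesis on $t$ and
because $p_*\to0$.
\end{proof}

\end{document}
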